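\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title{The exponents needed to parametrize a valuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\nu$ be a rank one valuation with value group $\Phi$, dominating a complete noetherian local domain $R$ of dimension $n$ and characteristic $p$. Assume that $R$ and $\nu$ have the same algebraically closed residue field $k$. We determine for which $n$ and $\Phi$ every such $\nu$ is induced by an embedding of $R$ in the Hahn field $k((T^\Phi))$. This holds exactly when $\Phi/p\Phi$ has dimension $0$, $n-1$ or $n$. In every other case we construct a valuation of $k[[x_1,\dots,x_n]]$ whose parametrizations require the whole group $\Phi[1/p]$. In particular, the parametrization of valuations with exponents in their own value group holds on all surfaces, and fails on every complete local domain of dimension at least three.
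\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and $R$ is a complete noetherian local domain of dimension $n\geq1$ with field of representatives $k$ and field of fractions $K$. A valuation $\nu$ of $K$ dominating $R$ is \emph{rational} if its residue field is $k$. Our valuations have rank one, so that the value group $\Phi$ is a non zero subgroup of $\R$. We set
$$r=\dim_\Q\Phi\otimes\Q,\qquad s=\dim_{\mathbf F_p}\Phi/p\Phi .$$
Then $s\leq r$. By Abhyankar's inequality \cite{A1} we have $r\leq n$, and $\Phi\simeq\Z^n$ if $r=n$.

For a field $k'$ and a subgroup $\Phi'$ of $\R$, the Hahn field $k'((T^{\Phi'}))$ consists of the series $\sum_{\gamma\in\Phi'}c_\gamma T^\gamma$ with well ordered support. Its valuation $\ord$ is the least exponent. A \emph{parametrization of $\nu$ with exponents in $\Phi'$} is a homomorphism of fields
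$$\iota\colon K\longrightarrow k'((T^{\Phi'}))\quad\text{such that}\quad \ord\circ\,\iota=\nu ,$$
for some field $k'$. In all our existence statements $k'=k$ and $\iota$ is $k$-linear.

Teissier's program for local uniformization (\cite{Te1}, \cite{Te2}) views $R$ as a deformation of the toric algebra ${\rm gr}_\nu R$, which is parametrized by monomials $T^\gamma$ with $\gamma\in\Phi$. Equations for this deformation are studied in \cite{Te2}, where they are truncated in order to approximate $\nu$ by Abhyankar semivaluations. In the plane and in characteristic zero, the Puiseux expansions of the approximating branches converge to a parametrization of $\nu$. It is pointed out in \cite[Section 3]{Te2} that this picture is lacking in characteristic $p$. One is led to ask:

\smallskip
\noindent\emph{Does the monomial parametrization always deform along with the ring? That is, does $\nu$ have a parametrization with exponents in $\Phi$ itself?}

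\smallskip
In characteristic zero the answer is yes, by Kaplansky's embedding theorem \cite{K}. In characteristic $p$ that theorem gives exponents in $\Phi[1/p]=\bigcup_e p^{-e}\Phi$. Kaplansky showed that the uniqueness of maximal immediate extensions, on which it rests, can fail without his hypotheses. This does not decide the question for noetherian rings. Neither does the classical equation $y^p-y=x^{-1}$, whose roots involve the exponents $-1/p^e$ as series in $x$ (see \cite{A2}), since there a change of parameter removes the denominators. In \cite{Te3} the approximation method of \cite{Te2} is used to announce an affirmative answer in every characteristic.

We show that the answer is negative in general, and we find the exact range in which it is affirmative.

\begin{theorem}\label{main}
Let $\Phi\subset\R$ be the value group of some rational valuation of a complete local domain of dimension $n$, and let $s=\dim_{\mathbf F_p}\Phi/p\Phi$.
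\begin{enumerate}
\item If $s\in\{0,n-1,n\}$, then every rational valuation with value group $\Phi$ on every $R$ of dimension $n$ has a parametrization with exponents in $\Phi$.
\item If $1\leq s\leq n-2$, there is a rational valuation of $k[[x_1,\dots,x_n]]$ with value group $\Phi$ which has a parametrization with exponents in $\Phi'$ if and only if $\Phi'\supset\Phi[1/p]$. The same holds for its restriction to $k(x_1,\dots,x_n)$.
\end{enumerate}
\end{theorem}

So there is no intermediate behaviour. For given $n$ and $\Phi$, either no new exponent is ever needed, or Kaplansky's group $\Phi[1/p]$ is already the smallest possible for a single valuation of a regular ring.

\begin{example}\label{basic}
Here is the obstruction in its simplest form. Suppose that series $Y_j$, $j\in\N$, of $k((T^\Phi))$ satisfy
$$Y_j=Y_{j+1}^{\,p}+E_j,\qquad \ord E_j=\varepsilon_j\notin p\Phi,\qquad p\,\varepsilon_{j+1}<\varepsilon_j .$$
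A $p$-th power has no term of exponent $\varepsilon_j$, so $Y_j$ has one. Going back through the equations, $Y_0$ has a term of exponent $p^j\varepsilon_j$ for every $j$. These exponents decrease strictly, which is impossible. We shall realize a variant of this infinite system inside a noetherian ring, with a prescribed value group.
\end{example}

Part (1) is proved in Section \ref{positive}. It uses a coordinate which is as far from the $p$-th powers as it is from the constants. Coordinates of this kind appear in the work of Kuhlmann \cite{Ku2} and Temkin \cite{T} on immediate extensions of transcendence degree one, over tame or deeply ramified ground fields. Our ground field is neither. Part (2) is proved in Sections \ref{charts} and \ref{negative}. Valuations with a prescribed value group go back to MacLane and Schilling \cite{MS}, who worked with power series. We use instead a sequence of monomial transformations, in the manner of Zariski \cite{Z}.

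We do not prove local uniformization, which is the goal of the program, and our examples are not counterexamples to it. They show that it cannot be reached in general through a parametrization with exponents in $\Phi$. No result of \cite{Te2} or \cite{Te3} is used in the proofs.

\section{Parametrizations with exponents in the value group}\label{positive}

\subsection{A reminder about Kaplansky's theorems}\label{reminder}
A Hahn field has no proper immediate extension. It is complete, henselian and defectless, and every pseudo-convergent sequence in it has a pseudo-limit. We use two results of \cite{K}.
\begin{itemize}
\item[(K1)] Let $F$ be a valued field without proper immediate algebraic extension, and let $(a_i)$ be a pseudo-convergent sequence without pseudo-limit in $F$. If $z,z'$ are pseudo-limits of $(a_i)$ in two valued extensions of $F$, they are transcendental over $F$ and $z\mapsto z'$ defines an isomorphism of valued fields $F(z)\to F(z')$. See \cite[Theorems 2 and 3]{K}.
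\item[(K2)] A valued field with residue field $k$ and $p$-divisible value group has a unique maximal immediate extension, up to isomorphism over that field. See \cite[Theorem 5]{K}.
\end{itemize}
Let us recall how (K2) gives a parametrization with exponents in $\Phi[1/p]$. A maximal immediate extension of the perfect closure of $K$ is perfect and henselian with residue field $k$. Its group of units is therefore divisible, and its valuation has a section $\gamma\mapsto t^\gamma$. It is then a maximal immediate extension of $k(t^{\Phi[1/p]})$, and so is isomorphic to $k((T^{\Phi[1/p]}))$. This settles the case $s=0$ of Theorem \ref{main}, as well as the ``if'' in part (2).

\subsection{Reduction to transcendence degree one}\label{reduction}
\emph{In the rest of this section we assume that $s\geq n-1$.} Then $s=r$, since either $r\leq n-1$ or $\Phi\simeq\Z^n$.

Whenever $s=r$, let $\Phi_0$ be the subgroup generated by representatives $\gamma_1,\dots,\gamma_s$ of a basis of $\Phi/p\Phi$. They are rationally independent, so $\Phi/\Phi_0$ is a torsion group. It has no $p$-torsion, because $p\gamma=\sum a_i\gamma_i$ forces $p$ to divide all the $a_i$.

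Let $\hat K$ be the completion of $K$ for $\nu$. By the separable form of Cohen's theorem (see \cite{KS}), $R$ is finite over a subring $k[[x_1,\dots,x_n]]$ with a separable extension of fields of fractions. Since $\nu$ has rank one, this subring lies in the closure of $k(x)$ in $\hat K$. Thus $\hat K$ is finite and separable over that closure. By Krasner's lemma, $\hat K$ contains a dense subfield $K_1$ which is finite over $k(x)$.

Choose $t_1,\dots,t_s\in K_1$ of values $\gamma_1,\dots,\gamma_s$. By Hensel's lemma the units of $\hat K$ have roots of every order prime to $p$. So $\gamma_i\mapsto t_i$ extends, by steps of prime index, to a homomorphism $\gamma\mapsto t^\gamma$ from $\Phi$ to $\hat K^*$ with $\nu(t^\gamma)=\gamma$. Let $F$ be the closure of $k(t^\Phi)$ in $\hat K$. We identify it with the subfield of
$$H=k((T^\Phi))$$
formed by the series which have finitely many terms below each bound.

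The field $k(t_1,\dots,t_s)$ is defectless by the stability theorem \cite{Ku1}. This property passes to the henselization, to tame extensions, and in rank one to the completion (see \cite{Ku1} and \cite[\S3.6]{BGR}). Hence $F$ is henselian and defectless, and has no proper immediate algebraic extension.

Set $E=FK_1\subset\hat K$. It is a finitely generated immediate extension of $F$, of transcendence degree at most $n-s\leq 1$. Since $E$ is dense in $\hat K$ and $H$ is complete, \emph{it suffices to find an $F$-embedding of valued fields $E\to H$}. We may assume that $E\neq F$, so that the transcendence degree is one.

Let $q$ be a power of $p$ and let $I$ run through $\{0,\dots,q-1\}^s$. The values of the monomials $t^I=t_1^{I_1}\cdots t_s^{I_s}$ represent the classes of $\Phi/q\Phi$. Therefore
\begin{equation}\label{orth}
F=\bigoplus_It^IF^q,\qquad FE^q=\bigoplus_It^IE^q,\qquad
\nu\Big(\sum_It^Ig_I^q\Big)=\min_I\nu(t^Ig_I^q)\quad(g_I\in E).
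\end{equation}

\subsection{The choice of a coordinate}
For $z\in E\setminus F$ set $\rho(z)=\sup_{a\in F}\nu(z-a)$. This is finite because $F$ is closed, and it is not attained because $E/F$ is immediate. A sequence $(a_i)$ of $F$ for which $\nu(z-a_i)$ increases strictly to $\rho(z)$ is pseudo-convergent without pseudo-limit in $F$. If $c\in H$ is a pseudo-limit, (K1) gives an embedding of valued fields
\begin{equation}\label{first}
F(z)\longrightarrow H,\qquad z\mapsto c.
\end{equation}

\begin{lemma}\label{coord}
There exists $z\in E\setminus F$ such that $\nu(z-a)\leq\rho(z)$ for all $a\in FE^p$.
\end{lemma}
\begin{proof}
Assume the contrary and fix $z\in E\setminus F$. We claim that for every power $q$ of $p$ there is $\tilde z\in FE^q$ with $\nu(z-\tilde z)>\rho(z)$. Suppose that $\tilde z=\sum t^Ig_I^q$ is such an element. Then $\rho(\tilde z)=\rho(z)$, and \eqref{orth} gives $\nu(t^I)+q\rho(g_I)\geq\rho(z)$ whenever $g_I\notin F$. By assumption we can replace each such $g_I$ by some $\tilde g_I\in FE^p$ with $\nu(g_I-\tilde g_I)>\rho(g_I)$. This yields an element of $FE^{pq}$ with the required property, and the claim follows by induction.

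Let $\Omega=k((T^\R))$, which is perfect. Give $\Omega(z)$ the Gauss valuation for which $y=(z-c)T^{-\rho(z)}$ has value zero and a transcendental residue $\overline y$. For this valuation $z$ is still a pseudo-limit of $(a_i)$, so by (K1) it induces $\nu$ on $F(z)$. Let $E'$ be a compositum of the valued fields $E$ and $\Omega(z)$ over $F(z)$. It is finite over $\Omega(z)$, so its residue field is finite over $k(\overline y)$. But $(\tilde z-c)T^{-\rho(z)}$ is a $q$-th power in $E'$ and has residue $\overline y$. Thus $\overline y$ is a $q$-th power in that residue field for every $q$, which is impossible.
\end{proof}

Fix $z$ as in the lemma, and write $\rho=\rho(z)$ and $E_1=FE^p$. We have $[E:E^p]=p^{s+1}$ and $[E_1:E^p]=p^s$. Since $z\notin E_1$ we get $E=E_1(z)$. In particular $E$ is finite and separable over $F(z)$.

\begin{lemma}\label{almost}
For every $\epsilon>0$, every $f\in E^*$ is a finite sum of terms $hg^p$ with $h\in F(z)$, $g\in E$ and $\nu(hg^p)\geq\nu(f)-p\epsilon$.
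\end{lemma}
\begin{proof}
Extend $\nu$ to an algebraic closure of $E$, and let $b$ have degree less than $p$ over $E_1$. Since $z$ is purely inseparable over $E_1$, every conjugate $b'$ of $b$ over the henselization $E_1^h$ satisfies $\nu(z-b')=\nu(z-b)$. The mean $\overline b\in E_1^h$ of these conjugates then satisfies $\nu(z-\overline b)\geq\nu(z-b)$. As $E_1$ is dense in $E_1^h$, the choice of $z$ gives $\nu(z-b)\leq\rho$.

Write $f$ as a polynomial in $z$ of degree less than $p$ over $E_1$, and factor it as $f=a\prod_j(z-b_j)$. Choose $a_0\in F$ so that $y=z-a_0$ has value greater than $\rho-\epsilon$. In the sum $z-b_j=y+(a_0-b_j)$, both terms have value at least $\nu(z-b_j)-\epsilon$. Expanding the product gives $f=\sum_{i<p}f_iy^i$ with $f_i\in E_1$ and $\nu(f_iy^i)\geq\nu(f)-p\epsilon$. Now decompose each $f_i$ according to \eqref{orth} with $q=p$.
\end{proof}

\subsection{Extending the embedding}
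\begin{proposition}\label{extend}
For this choice of $z$, the embedding \eqref{first} extends to an embedding of valued fields $E\to H$.
\end{proposition}
\begin{proof}
Let $L$ be the henselization of $F(z)$, viewed in $H$ through \eqref{first}. The henselization $E^h=LE$ is a finite separable immediate extension of $L$. By Ostrowski's lemma its degree is a power of $p$. Let $\Sigma$ be the set of $L$-embeddings of $E^h$ in an algebraic closure of $H$; they all preserve the valuation. Let $N$ be the field generated by their images. The group $\mathcal G=\Gal(N/L)$ acts faithfully and transitively on $\Sigma$. It is solvable, being an extension of an abelian group by a $p$-group, because $k$ is algebraically closed. Set $H'=NH$ and $\mathcal T=\Gal(H'/H)\subset\mathcal G$.

We claim that $\mathcal T$ has order prime to $p$. Suppose that $\alpha\in\mathcal T$ has order $p$. As $H$ is defectless with residue field $k$, the field $H'$ has an $H$-basis $(e_i)$ whose values are distinct modulo $\Phi$. The residue of $\alpha(e_i)/e_i$ is a $p$-th root of unity, hence equal to $1$. Expanding in this basis, we find $\delta_0>0$ such that $\ord(\alpha(a)-a)\geq\ord a+\delta_0$ for all $a\in H'$. Choose $\sigma\in\Sigma$ such that $\tau=\alpha\sigma$ differs from $\sigma$. These two embeddings differ on $E$, so
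$$\delta=\inf_{f\in E^*}\big(\ord(\tau f-\sigma f)-\nu(f)\big)$$
satisfies $\delta_0\leq\delta<\infty$. If $f=\sum hg^p$ is as in Lemma \ref{almost}, then $\tau f-\sigma f=\sum h(\tau g-\sigma g)^p$ has value at least $\nu(f)-p\epsilon+p\delta$. Hence $\delta\geq p\delta$, a contradiction.

The stabilizer of a point of $\Sigma$ has index a power of $p$, so it contains a Hall $p'$-subgroup of $\mathcal G$. By Hall's theorem for solvable groups, $\mathcal T$ lies in a conjugate of that subgroup. Thus $\mathcal T$ fixes some $\sigma\in\Sigma$, and then $\sigma(E)\subset H$.
\end{proof}

This proves part (1) of Theorem \ref{main}.

\section{Valuations of power series rings defined by sequences of charts}\label{charts}

Let $\Phi\subset\R$ have rational rank $r$ with $1\leq r<n$, and set $d=n-r$. Let $S=k[[x_1,\dots,x_n]]$ and let $o(f)$ be the order of a series $f\in S$. We build valuations on $k(x)$ by successive substitutions. We must make sure that they extend to $S$ with the same value group and residue field.

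\subsection{Charts and their transformations}
Consider a free subgroup $G\subset\Phi$ of rank $r$, a homomorphism $\gamma\mapsto t^\gamma$ from $G$ to $k(x)^*$, and elements $z_1,\dots,z_d$ of $k(x)$. Assume that:
\begin{itemize}
\item the $t^\gamma$ and the $z_i$ generate the field $k(x)$ over $k$;
\item each $x_i$ is a finite $k$-linear combination of monomials $t^\gamma z^a$ with $\gamma>0$ and $a\in\N^d$.
\end{itemize}
The monomials $t^\gamma z^a$ are linearly independent, since $r+d=n$. By substitution each $f\in S$ has an \emph{expansion} $\sum c_{\gamma,a}t^\gamma z^a$. Only finitely many monomials with $\gamma$ below a given bound occur in the expansions of elements of $S$. Moreover there is a constant $\kappa$ such that all occurring monomials satisfy $|a|\leq\kappa\gamma$. Let $\mu(f)$ be the least $\gamma$ in the expansion of $f$, or $\infty$ if this expansion is zero.

\begin{definition}
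These data form a \emph{chart} if there is a constant $C$ such that $\mu(f)\leq C\,o(f)$ for all $f\in S\setminus\{0\}$. Then $\mu$ is a valuation of $S$. We say that $f\neq0$ is \emph{settled} in the chart if $c_{\mu(f),0}\neq0$, and we call this its leading coefficient.
\end{definition}

If $G_0\subset\Phi$ has a basis $\gamma_1,\dots,\gamma_r$ of positive elements, then $t^{\gamma_i}=x_i$ and $z_i=x_{r+i}/x_1$ define a chart. We call it \emph{initial}. We use two transformations of charts.

\smallskip
\noindent\textbf{(T)} \emph{Giving the value $\omega\in\Phi_{>0}$ to the variable $z_i$.} Set $G'=G+\Z\omega$ and let $\pi\colon G\oplus\Z\to G'$ be the surjection $(\gamma,b)\mapsto\gamma+b\omega$. Choose a homomorphism $\ell\colon G\oplus\Z\to\Z$ such that $(\pi,\ell)$ is an isomorphism onto $G'\oplus\Z$, and such that $\ell(\gamma,a_i)\geq0$ for the monomials $t^\gamma z^a$ occurring in $x_1,\dots,x_n$. The second condition is obtained by adding to $\ell$ a large multiple of $h\circ\pi$, where $h\colon G'\to\Z$ is a homomorphism positive on the finitely many positive numbers $\gamma+a_i\omega$. Keep the other variables, and define $t'^\gamma$ and $z_i'$ by
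\begin{equation}\label{toric}
t^\gamma z_i^{\,b}=t'^{\gamma+b\omega}(1+z_i')^{\ell(\gamma,b)}\qquad(\gamma\in G,\ b\in\Z).
\end{equation}
When $\omega\in G$ we always take $\ell(\gamma,b)=b$, so that $t'^\gamma=t^\gamma$ and $z_i=t^\omega(1+z_i')$.

\smallskip
\noindent\textbf{(P)} \emph{Replacing $(z_1,z_2)$ by $(z_2,\ z_1-z_2^{\,q})$}, where $d\geq2$ and $q$ is a power of $p$.

\begin{lemma}\label{step}
Both transformations produce charts, and $\mu'\geq\mu$ on $S$. A settled series remains settled, with the same value of $\mu$ and the same leading coefficient.
\end{lemma}
\begin{proof}
For (P) this is clear, since it is an automorphism of $k[z]$ which fixes the origin. For (T), distinct monomials have linearly independent images. So $\mu'(f)$ is the minimum of $\gamma+a_i\omega$ over the expansion of $f$, and lies between $\mu(f)$ and $(1+\kappa\omega)\mu(f)$. The only old monomial which contributes to the coefficient of $t'^{\mu(f)}z'^{\,0}$ is $t^{\mu(f)}z^0$, and it contributes its own coefficient.
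\end{proof}

\begin{lemma}\label{settle}
Given a chart and $j\in\N$, there are finitely many affine hyperplanes of $\R^d$ with the following property. Let $\omega=(\omega_1,\dots,\omega_d)$ have coordinates in $\Phi\cap(0,1)$ and lie on none of them. After giving the value $\omega_i$ to $z_i$ for each $i$, in any order, every $f$ with $o(f)\leq j$ is settled.
\end{lemma}
\begin{proof}
A monomial $t^\gamma z^a$ becomes $t'^{\gamma+a\cdot\omega}$ times a product of powers of the $1+z_i'$. So $f$ becomes settled if the minimum of $\gamma+a\cdot\omega$ on its expansion is attained only once. This minimum is at most $M=(1+\kappa)Cj$. It therefore suffices that $\gamma+a\cdot\omega$ take distinct values on the finitely many monomials with $\gamma\leq M$ which occur in expansions.
\end{proof}

\subsection{Passing to the limit}
\begin{proposition}\label{limit}
Consider an infinite sequence of transformations starting from an initial chart. Assume that the union of the groups is $\Phi$ and that every non zero $f\in S$ is eventually settled. Then the eventual value $\nu(f)$ of $\mu(f)$ defines a rational valuation of $S$ with value group $\Phi$. In each chart $\nu(t^\gamma)=\gamma$, and a variable $z_i$ which is given the value $\omega$ satisfies $\nu(z_i)=\omega$.
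\end{proposition}
\begin{proof}
By Lemma \ref{step}, $\nu$ is a valuation which dominates $S$ and has values in $\Phi$. Let $f,g\in S$ have the same value $\gamma$ and eventual leading coefficients $c_f,c_g$. In all late charts the coefficient of $t^\gamma z^0$ in $c_gf-c_fg$ is zero. This series is zero or eventually settled, so its value exceeds $\gamma$. Hence the residue field is $k$.

For a chart, let $O\subset k(x)$ be the localization of $k[t^{G_{\geq0}},z]$ at the ideal generated by the $z_i$ and the $t^\gamma$ with $\gamma>0$. The valuation $\mu$, extended to $k(x)$, is non negative on $O$ and satisfies $\mu(t^\gamma)=\gamma$. Each transformation gives a local inclusion $O\subset O'$. By \eqref{toric}, the element $t^\gamma$ of one chart differs from that of any later chart by a unit of the later ring $O$. So $\nu(t^\gamma)=\gamma$, and the value group is all of $\Phi$. The same argument applies to $z_i=t'^\omega(1+z_i')^{\ell(0,1)}$.
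\end{proof}

\subsection{The monomials of a chart in a parametrization}
For a non zero Hahn series $a$, let $\gap(a)>0$ be the difference between the two smallest elements of its support, or $\infty$ if $a$ has only one term. Writing $a=cT^\gamma(1+h)$ with $\ord h=\gap(a)$, we see that
$$\gap(a^{-1})=\gap(a),\qquad \gap(ab)\geq\min(\gap a,\gap b),$$
with equality in the second formula when the two gaps differ. We also have
$$\gap(a^N)=p^e\gap(a)\quad\text{if $p^e$ is the largest power of $p$ dividing $N$.}$$

Let $\nu$ be as in Proposition \ref{limit}, and let $\iota$ be a parametrization of its restriction to $k(x)$. We identify the elements of $k(x)$ with their images, and set
$$\theta=\min(1,\gap x_1,\dots,\gap x_r)>0 .$$

\begin{lemma}\label{rigid}
Consider a chart of the sequence, with group $G$, and let $P$ be the largest power of $p$ dividing $[G:G_0]$. Suppose that $0<m\leq1$, and that $\nu(z')\geq m$ for each new variable $z'$ produced by an earlier transformation {\rm(T)} which enlarged the group. Then $\gap(t^\gamma)\geq\theta m/P$ for all $\gamma\in G$.
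\end{lemma}
\begin{proof}
Let $N=[G:G_0]$. By \eqref{toric}, $(t^\gamma)^N=t^{N\gamma}$ is a product of integral powers of $x_1,\dots,x_r$ and of these elements $1+z'$. Its gap is therefore at least $\min(\theta,m)\geq\theta m$.
\end{proof}

\section{Valuations which require all the exponents of $\Phi[1/p]$}\label{negative}

We keep the notations of Section \ref{charts}. Fix a sequence $(g_j)_{j\in\N}$ in which each element of $\Phi$ appears infinitely often, and set $q_j=p^{j+1}$. To prove that a subgroup $\Phi'$ of $\R$ contains $\Phi[1/p]$, it suffices to show that
\begin{equation}\label{goal}
g_j\in q_j\Phi'\quad\text{for all large }j.
\end{equation}
There are two constructions, according to whether $s<r$ or $s=r$.

\begin{proposition}\label{caseA}
Assume that $1\leq s<r<n$. There is a rational valuation of $S$ with value group $\Phi$ such that, if its restriction to $k(x)$ has a parametrization with exponents in $\Phi'$, then $\Phi'\supset\Phi[1/p]$.
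\end{proposition}
\begin{proof}
Let $G\subset\Phi$ be free of rank $r$. It is dense in $\R$, since $r\geq2$. The group $\Phi/G\subset(\Q/\Z)^r$ has elements of order $q$ for every power $q$ of $p$. Otherwise its $p$-primary part would be finite, and after enlarging $G$ it would be zero. This would give $\Phi/p\Phi\simeq G/pG$ and $s=r$.

Start from any initial chart. Stage $j$ consists of three steps.
\begin{enumerate}
\item Apply Lemma \ref{settle} for the integer $j$, with $\omega_1$ congruent to $g_j$ modulo the current group and the other $\omega_i$ in that group. This is possible by density. Denote the resulting chart by $(G,t,z)$ and set $w=z_1$. Then $g_j\in G$.
\item Give to $w$ a value $\omega>0$ whose class in $\Phi/G$ has order $q_j$. Call $v$ the new variable.
\item The variables which intervene in Lemma \ref{rigid} for the chart $(G,t,z)$ have now all been given values. Let $m$ be the minimum of these values and $1$, and let $P$ be as in that lemma. Give to $v$ a value
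$$\beta\in g_j+q_jG,\qquad 0<\beta<\frac{m}{(j+1)P}.$$
\end{enumerate}
Proposition \ref{limit} applies and gives a valuation $\nu$.

In step (2) the kernel of $\pi$ is generated by $(-q_j\omega,q_j)$, on which $\ell$ takes the value $\pm1$. So \eqref{toric} gives
$$w^{q_j}=t^{q_j\omega}(1+v)^{\pm1}.$$
Consider a parametrization with exponents in $\Phi'$; necessarily $\Phi\subset\Phi'$. If $j+1\geq1/\theta$, Lemma \ref{rigid} gives $\gap(t^{q_j\omega})>\beta=\gap(1+v)$. Hence $\beta=\gap(w^{q_j})=q_j\gap(w)$ belongs to $q_j\Phi'$. This proves \eqref{goal}.
\end{proof}

When $s=r$ the growth of the group no longer forces any $p$-th root. We use a second variable to create such roots, following Example \ref{basic}.

\begin{proposition}\label{caseB}
Assume that $1\leq s=r\leq n-2$ and that $\Phi$ is not cyclic. Then the conclusion of Proposition \ref{caseA} holds.
\end{proposition}
\begin{proof}
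As in subsection \ref{reduction}, choose $G_0$ so that $\Phi/G_0$ has no $p$-torsion, and start from an initial chart with this group. At the beginning of stage $j$ we have a chart $(G,t,z)$, an element $\lambda_j\in G$ and a real number $\eta_j\in(0,1]$, starting with $\lambda_0=0$ and $\eta_0=1$. Write $u=z_1$, $w=z_2$, $q=q_j$, and set $Y_j=t^{\lambda_j}u$.

\smallskip
\emph{Choice of the values.} Let $h$ be the number of hyperplanes given by Lemma \ref{settle} for this chart and $j$. Choose $\omega_2\in\Phi\cap(0,1)$, avoiding the hyperplanes whose equation involves only $\omega_2$, so that $G'=G+\Z\omega_2$ has two properties: it contains $g_j$, and each coset of $qG'$ in $G'$ has more than $h$ points in each of the intervals $(0,\eta_j/2)$ and $(\eta_j/2,\eta_j)$. If $r\geq2$, the group $G$ is dense and we take $\omega_2\in g_j+G$. If $r=1$, we take a sufficiently small positive generator of a cyclic subgroup of $\Phi$ containing $G$ and $g_j$. Such generators exist because $\Phi$ is not cyclic.

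Next choose $\omega_1=\alpha_j$ and $\omega_3,\dots,\omega_d$ one after the other in $G'\cap(0,\eta_j/2)$, with $\lambda_j+\alpha_j\in qG'$, so that $(\omega_1,\dots,\omega_d)$ lies on none of the hyperplanes. Each choice has to avoid at most $h$ values. Finally choose $\beta_j\in G'\cap(\eta_j/2,\eta_j)$ with $\lambda_j+\beta_j\in g_j+qG'$. Set
$$\lambda_{j+1}=\frac{\lambda_j+\alpha_j}{q},\qquad \eta_{j+1}=\frac{\beta_j-\alpha_j}{q},\qquad \varepsilon_j=\lambda_j+\beta_j .$$
The $\eta_j$ tend to zero. Since $\beta_{j+1}<\eta_{j+1}$, we have
\begin{equation}\label{decrease}
q_j\,\varepsilon_{j+1}<\varepsilon_j .
\end{equation}

\emph{The transformations of stage $j$.}
\begin{enumerate}
\item Give to $w$ the value $\omega_2$. Call $v$ the new variable and $t'^\gamma$, $\gamma\in G'$, the new monomials. The next steps do not change these monomials.
\item Give to $u,z_3,\dots,z_d$ the values $\alpha_j,\omega_3,\dots,\omega_d$, and write $u=t'^{\alpha_j}(1+\tilde u)$. All series of order at most $j$ are now settled.
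\item Give to $v$ a value $\omega\in G'$ with $\omega>1$, and write $v=t'^\omega(1+u')$.
\item Replace $(\tilde u,u')$ by $(u',\ \tilde u-u'^{\,q})$.
\item Give to the second variable the value $\beta_j-\alpha_j$, and call $w'$ the new variable.
\end{enumerate}
Stage $j+1$ starts from the resulting chart, whose first two variables are $u'$ and $w'$. Proposition \ref{limit} applies and gives a valuation $\nu$. By construction
$$u=t'^{\alpha_j}(1+u'^{\,q})+t'^{\beta_j}(1+w'),$$
and $u',w'$ have positive values. Now $t^{\lambda_j}/t'^{\lambda_j}$ is a power of $1+v$, and $\nu(v)>1>\beta_j-\alpha_j$. Multiplying by $t^{\lambda_j}$, we therefore obtain
\begin{equation}\label{system}
Y_j=t'^{\lambda_j+\alpha_j}+Y_{j+1}^{\,q_j}+E_j,\qquad \nu(E_j)=\varepsilon_j,\qquad \nu(Y_{j+1}^{\,q_j})>\lambda_j+\alpha_j .
\end{equation}

\emph{The obstruction.} Consider a parametrization with exponents in $\Phi'\supset\Phi$. Only step (1) can enlarge the group, and its new variable has value greater than $1$. So Lemma \ref{rigid} applies with $m=P=1$, and all the monomials $t^\gamma$ of all the charts have gap at least $\theta$. Choose $j_0$ with $\eta_{j_0}<\theta$. For $j\geq j_0$, the only term of the series $t'^{\lambda_j+\alpha_j}$ with exponent at most $\varepsilon_j$ is its first one. The support of $Y_{j+1}^{\,q_j}$ is $q_j\supp Y_{j+1}$. So \eqref{decrease} and \eqref{system} give, for $j\geq j_0$:
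\begin{itemize}
\item if $\varepsilon_j\notin q_j\Phi'$, then $\varepsilon_j\in\supp Y_j$;
\item if $\delta\in\supp Y_{j+1}$ and $\delta\leq\varepsilon_{j+1}$, then $q_j\delta\in\supp Y_j$ and $q_j\delta<\varepsilon_j$.
\end{itemize}
Hence, for every $j\geq j_0$ such that $\varepsilon_j\notin q_j\Phi'$, the number $q_{j_0}\cdots q_{j-1}\,\varepsilon_j$ lies in the support of $Y_{j_0}$. By \eqref{decrease} these numbers decrease strictly with $j$. As the support is well ordered, $\varepsilon_j\in q_j\Phi'$ for all large $j$. Since $\varepsilon_j\in g_j+q_j\Phi$, this proves \eqref{goal}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Assume that $1\leq s\leq n-2$, and let $R$ be a domain of dimension $n$ having a rational valuation with value group $\Phi$. We have $r<n$, since otherwise $\Phi\simeq\Z^n$ and $s=n$. The group $\Phi$ is not cyclic. If it were, $R$ would be dominated by a ring $k[[t]]$, which would be finite over $R$ because $R$ is complete, and we would have $n=1$. So Proposition \ref{caseA} or Proposition \ref{caseB} applies and gives the ``only if'' in part (2). The ``if'' was recalled in subsection \ref{reminder}.
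\end{proof}

\begin{corollary}
If $\dim R\leq2$, every rank one rational valuation of $R$ has a parametrization with exponents in its value group. If $\dim R\geq3$, there is a rank one rational valuation of $R$, with value group $\Psi\subset\Q$, which has no parametrization with exponents in $\frac1N\Psi$ for any integer $N\geq1$.
\end{corollary}
\begin{proof}
If $n\leq2$, then $s\in\{0,n-1,n\}$. If $n\geq3$, write $R$ as a finite extension of $S$. Apply Proposition \ref{caseB} to $\Phi=\Z[1/l]$, where $l$ is a prime different from $p$. Any extension of that valuation to $K$ dominates $R$ and is rational, and its value group $\Psi$ contains $\Phi$ with finite index. The group $\frac1N\Psi$ also contains $\Phi$ with finite index, so it does not contain $\Phi[1/p]$.
\end{proof}

\begin{remark}
Finite generation of the value group does not help. For $n\geq4$, Proposition \ref{caseB} applies to $\Phi=\Z+\Z\sqrt2$. The resulting valuation of $k[[x_1,\dots,x_n]]$ has no parametrization with exponents in any finitely generated subgroup of $\R$.
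\end{remark}

\end{document}
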